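\documentclass[11pt,leqno]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\bf Querma\ss{}integrals of log-concave random polytopes:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize Let $K_N$ be the symmetric convex hull of $N$ independent samples from an isotropic
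log-concave measure $\mu$ on $\R^n$, where $\exp(\sqrt n)\ls N\ls\exp(n)$. Giannopoulos, Hioni and
Tsolomitis showed that, up to absolute constants, the expected normalized querma\ss{}integrals of $K_N$ lie
between $L_\mu^{-1}\sqrt{\log N}$ and $\sqrt{\log N}(\log\log N)^2$. We give a short self-contained proof of
both bounds, with $\sqrt{\log\log N}$ in place of $(\log\log N)^2$. The main step compares a Gaussian vector
with the gradient of the potential of a smoothed log-concave measure.
\end{abstract}

\section{Introduction}

The aim of this note is to give an elementary proof of the known estimates for the querma\ss{}integrals of a
log-concave random polytope with many vertices. Throughout, $\mu$ is a log-concave probability measure on
$\R^n$ which is isotropic: it has mean zero and covariance matrix $I$. Its isotropic constant is
$L_\mu=\|f_\mu\|_\infty^{1/n}$, where $f_\mu$ is the density of $\mu$. Given independent points
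$x_1,x_2,\ldots$ with law $\mu$, we put
$$K_N=\conv\{\pm x_1,\ldots,\pm x_N\}.$$
We measure the size of a convex body $K$ by its normalized querma\ss{}integrals
\begin{equation}
Q_k(K)=\left(\frac1{\omega_k}\int_{G_{n,k}}|P_F(K)|\,d\nu_{n,k}(F)\right)^{1/k},\qquad 1\ls k\ls n
\end{equation}
(see Section 2 for the notation). Dafnis, Giannopoulos and Tsolomitis \cite{DGT1,DGT2} compared $K_N$ with the
centroid body $Z_{\log N}(\mu)$ and found that $\E\,Q_k(K_N)$ has order $\sqrt{\log N}$ when
$n^2\ls N\ls\exp(\sqrt n)$. Larger values of $N$ are the subject of the main result of \cite{GHT}.

\begin{theorem}[Giannopoulos, Hioni and Tsolomitis, {\cite[Theorem 1.3]{GHT}}]\label{thm:GHT}
For $\exp(\sqrt n)\ls N\ls\exp(cn)$ and $1\ls k\ls n$,
\begin{equation}
c_1L_\mu^{-1}\sqrt{\log N}\ls\E\,Q_k(K_N)\ls c_2\sqrt{\log N}\,(\log\log N)^2.
\end{equation}
\end{theorem}

The lower bound was obtained from an inclusion $K_N\supseteq cZ_{\log(N/n)}(\mu)$, proved in \cite{DGT1}, and
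the $L_q$ affine isoperimetric inequality of Lutwak, Yang and Zhang \cite{LYZ}. The upper bound is the deeper
half. It was deduced from E.~Milman's estimate \cite{EM} for the mean width of $Z_q(\mu)$. That estimate rests
on the volume bounds of Paouris \cite{Pa} and on the Milman--Pisier theorem, hence on the $\ell$-position and
$K$-convexity (see \cite{Pisier-book}).

Other approaches to mean width estimates appeared in 2026. Bizeul \cite{Biz} proved the optimal bound
$C\sqrt{n\log n}$ for a convex body whose uniform measure is isotropic. He combines a short heat flow argument
with the comparison theorem of Eldan and Lehec \cite{EL}, which is proved by stochastic localization, and with
the dimension-free bound for third moments from \cite{CK,Let}. Brazitikos and Pandis \cite{BP} obtained
$C\sqrt n\log n$ from the slicing theorem \cite{KL} and curvature estimates for a dyadic family of bodies.
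Paouris and Pathak \cite{PP} obtained the optimal bound in Bobkov's position, again by stochastic localization.

We use none of these results. Apart from textbook facts, we quote only Pr\'ekopa's theorem and Aleksandrov's
inequalities, and we prove the following.

\begin{theorem}\label{thm:main}
Let $\exp(\sqrt n)\ls N\ls\exp(n)$. For all $1\ls k\ls n$,
\begin{equation}\label{eq:main}
cL_\mu^{-1}\sqrt{\log N}\ls\E\,Q_k(K_N)\ls C\sqrt{\log N}\,\sqrt{\log\log N}.
\end{equation}
Moreover, for every $s\gr1$, with probability greater than $1-N^{-s}$ we have
\begin{equation}\label{eq:main-prob}
\max_{1\ls k\ls n}Q_k(K_N)\ls Cs\sqrt{\log N}\,\sqrt{\log\log N}.
\end{equation}
\end{theorem}

In this range $n\gr2$ and $\log\log N\gr\frac12\log2$. So Theorem~\ref{thm:main} contains
Theorem~\ref{thm:GHT}, and also its high probability version \cite[Theorem 1.4]{GHT}. The power of
$\log\log N$ is the one suggested by Bizeul's theorem, and it cannot be lowered (Remark~\ref{rem:sharp}).

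The upper bound is proved in Section 3. We add a Gaussian vector to a normalized sum of samples from $\mu$ and
obtain a random vector $Y$ with density $e^{-W}$. Convexity of $W$ alone shows that the support function of
$K_N$ is small, on average, at the point $\nabla W(Y)$. We then show that every norm is, on average, at most
$C\sqrt{\log(2n)}$ times larger at a Gaussian vector than at $\nabla W(Y)$.

The closest earlier results to this comparison are those of \cite{EL,BK,PP}. In particular, Paouris and Pathak
compare a Gaussian vector with the outer normal of a convex body, and the outer normal also drives the heat
flow argument of \cite{Biz}. Here $\nabla W$ plays the role of the normal, and a single averaging replaces the
stochastic process. Isolating the linear part of a map by Gaussian smoothing is an idea from Pisier's
$K$-convexity estimate. For the use of the Laplace transform in place of centroid bodies, see \cite{KM}.

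The lower bound is proved in Section 4 by combining two known counting arguments. The first is the dimension
count for homogeneous polynomials of Lata\l a and Nayar \cite{LN}. The second is the leave-one-out sampling
lemma of randomized linear programming (see \cite{GW}, and \cite{HLO} for closely related bounds in terms of
half-space depth).

\section{Notation and background material}

The Euclidean norm is denoted by $\|\cdot\|_2$, the corresponding operator norm by $\|\cdot\|_{\op}$, and the
order on symmetric matrices by $\preceq$. We write $|K|$ for the volume of $K$ and $h_K$ for its support
function. If $K$ is a symmetric convex body, $\|\cdot\|_K$ is the norm with unit ball $K$. The Euclidean unit
ball of $\R^k$ has volume $\omega_k$. The Haar probability measure on the Grassmannian $G_{n,k}$ is
$\nu_{n,k}$, and $P_F$ is the orthogonal projection onto $F$. The symbols $c,C,c_1,c_2$ stand for positive
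absolute constants, not necessarily the same at each occurrence. Finally, $G=(g_i)$, $G'=(g_i')$ and
$\Gamma=(\gamma_i)$ are standard Gaussian vectors in $\R^n$, independent of each other and of everything else.

\subsection{Querma\ss{}integrals}

For a symmetric convex body $K$, the quantity $Q_1(K)$ is the mean width $w(K)$, that is, the average of $h_K$
over the unit sphere. Aleksandrov's inequalities (see \cite{Sch}) give
\begin{equation}\label{eq:aleks}
(|K|/\omega_n)^{1/n}=Q_n(K)\ls Q_k(K)\ls Q_1(K)=w(K).
\end{equation}
We also recall that $\omega_n^{1/n}\ls C/\sqrt n$ and that $\E\,h_K(G)=w(K)\,\E\|G\|_2\gr c\sqrt n\,w(K)$.

\subsection{Log-concave measures}

By Pr\'ekopa's theorem \cite{Pre}, marginals and convolutions of log-concave densities are log-concave, and the
tail $t\mapsto\Prob(\xi>t)$ of a real log-concave random variable $\xi$ is a log-concave function. For $p\gr1$,
the centroid body $Z_p(\mu)$ is defined by $h_{Z_p(\mu)}(\theta)=\|\langle\cdot,\theta\rangle\|_{L_p(\mu)}$.
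We shall need a one-dimensional form of Borell's lemma, due to Lov\'asz and Simonovits \cite{LS}.

\begin{lemma}\label{lem:tail}
If $\xi$ has a log-concave density on $\R$, then $\Prob(|\xi|>t)\ls\Prob(|\xi|>1)^{(t+1)/2}$ for all $t\gr1$.
\end{lemma}

\begin{proof}
Put $a=\Prob(\xi>1)$, $b=\Prob(\xi<-1)$ and $r=(t+1)/2$. We may assume that $a+b<1$, and then
$a/(1-b)\ls a+b$. Log-concavity of the tail at the points $-1,1,t$ gives
$\Prob(\xi>t)\ls a^r(1-b)^{1-r}\ls a(a+b)^{r-1}$. Add the corresponding bound for $-\xi$.
\end{proof}

\subsection{Gaussian averages}

The next lemma collects three standard inequalities, with their usual proofs. The second is due to Maurey and
Pisier \cite{Pisier-86}. The third is the noncommutative Khintchine inequality of Lust-Piquard; the proof
follows \cite{Tropp}.

\begin{lemma}\label{lem:gauss}
\begin{enumerate}
\item[{\rm (i)}] For every norm on $\R^n$ and every $n\times n$ matrix $A$, we have
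$\E\|AG\|\ls\|A\|_{\op}\,\E\|G\|$.
\item[{\rm (ii)}] If $F$ is a $C^1$ Lipschitz map from $\R^n$ to a finite-dimensional normed space, then
$$\E\|F(G)-\E F(G)\|\ls\frac\pi2\,\E\|DF(G)G'\|.$$
\item[{\rm (iii)}] If $A_i$ are symmetric $n\times n$ matrices with $\sum_iA_i^2\preceq v^2I$, then
$\E\|\sum_ig_iA_i\|_{\op}\ls4v\sqrt{\log(2n)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\|A\|_{\op}=1$, then $AG+(I-AA^T)^{1/2}G'$ has the law of $G$. Apply Jensen's inequality in $G'$.

(ii) Let $G_\phi=G\sin\phi+G'\cos\phi$ and let $\dot G_\phi$ be its derivative in $\phi$. The pair
$(G_\phi,\dot G_\phi)$ has the law of $(G,G')$, and $F(G)-F(G')=\int_0^{\pi/2}DF(G_\phi)\dot G_\phi\,d\phi$.
Take norms and expectations, and apply Jensen's inequality in $G'$ on the left.

(iii) Let $B=\sum_ig_iA_i$. For an integer $p\gr1$, Gaussian integration by parts gives
$$\E\tr B^{2p}=\sum_i\sum_{l=0}^{2p-2}\E\tr(A_iB^lA_iB^{2p-2-l})
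\ls(2p-1)\sum_i\E\tr(A_i^2B^{2p-2})\ls2pv^2\,\E\tr B^{2p-2}.$$
The first inequality is the arithmetic-geometric means inequality, applied in an eigenbasis of $B$. Iterating,
we get $\E\|B\|_{\op}\ls n^{1/(2p)}v\sqrt{2p}$. Take $p=\lceil\log(2n)\rceil\ls2\log(2n)$.
\end{proof}

\section{Upper estimates for the querma\ss{}integrals}

Let $S$ be an isotropic log-concave random vector in $\R^n$, and let $e^{-W}$ be the density of $Y=S+G$. The
function $W$ is smooth, and it is convex by Pr\'ekopa's theorem. Differentiating
$e^{-W(y)}=(2\pi)^{-n/2}\,\E\,e^{-\|y-S\|_2^2/2}$ we find
$$\nabla W(y)=\E(G\mid Y=y),\qquad\nabla^2W(y)=I-\Cov(S\mid Y=y).$$
Moreover $\E\Cov(S\mid Y)\preceq\Cov(S-Y/2)=I/2$, because the conditional expectation predicts $S$ at least as
well as $Y/2$ does. Therefore
\begin{equation}\label{eq:W}
\E\,\nabla W(Y)=0,\qquad\E\langle\nabla W(Y),Y\rangle=n,\qquad0\preceq\nabla^2W\preceq I,\qquad
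J:=\E\,\nabla^2W(Y)\succeq\tfrac12I.
\end{equation}

\begin{proposition}\label{prop:compare}
For every norm on $\R^n$,
$$\E\|G\|\ls200\sqrt{\log(2n)}\;\E\|\nabla W(Y)\|.$$
\end{proposition}

\begin{proof}
We average $\nabla W(Y)$ over all but a small part of the Gaussian noise, and show that what remains is almost
linear. Let $\rho=1/(50\sqrt{\log(2n)})$ and $\sigma=\sqrt{1-\rho^2}$. For $x\in\R^n$ set
$$Y_x=S+\sigma\Gamma+\rho x,\qquad U(x)=\E\,\nabla W(Y_x),\qquad H(x)=\E\,\nabla^2W(Y_x).$$
Then $DU=\rho H$. Since $Y_G$ has the law of $Y$, we also have $\E\,U(G)=0$, $\E\,H(G)=J$ and, by Jensen's
inequality, $\E\|U(G)\|\ls\E\|\nabla W(Y)\|$.

Differentiating the Gaussian density gives $\partial_iH(x)=\frac\rho\sigma\,\E[\gamma_i\nabla^2W(Y_x)]$. The
$\gamma_i$ are orthonormal in $L_2$, so for every unit vector $u$ Bessel's inequality yields
$$\sum_{i=1}^n\|\partial_iH(x)u\|_2^2\ls\frac{\rho^2}{\sigma^2}\,\E\|\nabla^2W(Y_x)u\|_2^2
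\ls\frac{\rho^2}{\sigma^2}.$$
In other words, $\sum_i(\partial_iH(x))^2\preceq(\rho/\sigma)^2I$ for all $x$. By parts (ii) and (iii) of
Lemma~\ref{lem:gauss},
$$\E\|H(G)-J\|_{\op}\ls\frac\pi2\,\E\Big\|\sum_{i=1}^ng_i'\,\partial_iH(G)\Big\|_{\op}
\ls\frac{2\pi\rho}{\sigma}\sqrt{\log(2n)}\ls\frac17.$$
Now apply part (ii) to the map $x\mapsto U(x)-\rho Jx$, and then part (i) conditionally on $G$:
$$\E\|U(G)-\rho JG\|\ls\frac{\pi\rho}2\,\E\|(H(G)-J)G'\|\ls\frac{\pi\rho}{14}\,\E\|G\|\ls\frac\rho4\,\E\|G\|.$$
On the other hand, part (i) for the norm $x\mapsto\|Jx\|$ and the matrix $J^{-1}$ gives
$\E\|G\|\ls2\,\E\|JG\|$. The triangle inequality shows that $\E\|U(G)\|\gr\frac\rho4\,\E\|G\|$, which proves
the claim.
\end{proof}

We apply this to the (non-random) norm
$$\|\theta\|_{(N)}=\E\,h_{K_N}(\theta)=\E\max_{i\ls N}|\langle x_i,\theta\rangle|.$$

\begin{proposition}\label{prop:upper}
For every $N\gr1$, with $q=\log(2N)$, we have
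$$\E\,w(K_N)\ls C\sqrt{\log(2n)}\,\sqrt{q(1+q/n)}.$$
\end{proposition}

\begin{proof}
Let $m=\lceil n/q\rceil$, and let $S$ have the law of $(2m)^{-1/2}\sum_{j=1}^m(x_{2j-1}-x_{2j})$. This vector
is isotropic, log-concave and symmetric. Define $Y$ and $W$ as above. Then $W$ is even, so it attains its
minimum at the origin.

Fix $y\in\R^n$ and put $\theta=\nabla W(y)$. For every $z\in\R^n$, convexity gives
$$\langle\theta,z-y\rangle\ls W(z)-W(y)\ls W(z)-W(0)\ls2W(z)-2W(z/2).$$
Thus $\frac12\langle\theta,z\rangle-W(z)\ls\frac12\langle\theta,y\rangle-W(z/2)$. Exponentiating and
integrating in $z$ we get
\begin{equation}\label{eq:laplace}
\E\,e^{\langle\theta,S\rangle/2}\ls\E\,e^{\langle\theta,Y\rangle/2}\ls2^ne^{\langle\theta,y\rangle/2}.
\end{equation}
Let $t=(8m)^{-1/2}$ and $a_\pm=\E\,e^{\pm t\langle\theta,x_1\rangle}$. The left-hand side of
\eqref{eq:laplace} equals $(a_+a_-)^m$, and $a_\pm\gr1$ because $\mu$ has mean zero. By Jensen's inequality,
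$$e^{t\|\theta\|_{(N)}}\ls\E\max_{i\ls N}e^{t|\langle x_i,\theta\rangle|}\ls N(a_++a_-)\ls2Na_+a_-.$$
Combining this with \eqref{eq:laplace} we obtain, for every $y$,
$$\|\nabla W(y)\|_{(N)}\ls\sqrt{8m}\left(q+\frac{n\log2+\frac12\langle\nabla W(y),y\rangle}{m}\right).$$
Integrate with respect to the law of $Y$. By \eqref{eq:W} and $n/q\ls m\ls1+n/q$,
$$\E\|\nabla W(Y)\|_{(N)}\ls\sqrt{8m}\,(q+2n/m)\ls9\sqrt{q(n+q)}.$$
Since $\E\|G\|_{(N)}\gr c\sqrt n\,\E\,w(K_N)$, the result follows from Proposition~\ref{prop:compare}.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
We have $\log N\ls n$ and $\log(2n)\ls2\log n\ls4\log\log N$. So the right-hand inequality in \eqref{eq:main}
follows from \eqref{eq:aleks} and Proposition~\ref{prop:upper}.

For \eqref{eq:main-prob}, let $M=\lceil N^s\rceil$, $r=2\,\E\,w(K_{NM})$ and $\varepsilon=\Prob(w(K_N)>r)$. The
polytope $K_{NM}$ contains $M$ independent copies of $K_N$. Hence, by Markov's inequality,
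$$\tfrac12\ls\Prob(w(K_{NM})\ls r)\ls(1-\varepsilon)^M\ls e^{-\varepsilon M},$$
and so $\varepsilon<N^{-s}$. As $\log(2NM)\ls4s\log N$, Proposition~\ref{prop:upper} gives
$r\ls Cs\sqrt{\log N}\sqrt{\log\log N}$. We conclude by \eqref{eq:aleks}.
\end{proof}

\section{Lower estimates for the querma\ss{}integrals}

By \eqref{eq:aleks} it is enough to bound the volume of $K_N$ from below. We first estimate the volume of a
centroid body by the argument of Lata\l a and Nayar \cite{LN}.

\begin{lemma}\label{lem:volume}
For every integer $1\ls d\ls n$ we have $|Z_{2d}(\mu)|^{1/n}\gr\frac18L_\mu^{-1}\sqrt{d/n}$.
\end{lemma}

\begin{proof}
The homogeneous polynomials of degree $d$ form a subspace of $L_2(\mu)$ of dimension
$D=\binom{n+d-1}{d}\ls(2en/d)^d$. Let $p_1,\ldots,p_D$ be an orthonormal basis of this subspace. Expanding
$\langle\cdot,\theta\rangle^d$ in this basis and using the Cauchy--Schwarz inequality, we get
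$$\langle z,\theta\rangle^{2d}\ls h_{Z_{2d}(\mu)}(\theta)^{2d}\sum_{j=1}^Dp_j(z)^2
\qquad(z,\theta\in\R^n).$$
Hence $\int\|z\|_{Z_{2d}(\mu)}^{2d}\,d\mu(z)\ls D$. Since $(2D)^{1/(2d)}\ls4\sqrt{n/d}$, Markov's inequality
shows that the body $4\sqrt{n/d}\,Z_{2d}(\mu)$ has $\mu$-measure at least $1/2$. Its volume is therefore at
least $\frac12L_\mu^{-n}$.
\end{proof}

For a volume estimate we do not need $K_N$ to contain a multiple of this body. It suffices that it contain
each individual point with fixed probability.

\begin{lemma}\label{lem:point}
Assume that $\beta:=\log(N/n)\gr1/2$ and let $d=\lceil\beta\rceil$. Then $\Prob(z\in17K_N)\gr1/5$ for every
$z\in Z_{2d}(\mu)$.
\end{lemma}

\begin{proof}
We may assume that $z\neq0$. Almost surely, any $n$ of the vectors $z,x_1,\ldots,x_{N+1}$ are linearly
independent. Let $P$ be the symmetric convex hull of at least $N$ of the points $x_1,\ldots,x_{N+1}$. The
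boundary point $z/\|z\|_P$ lies in no face of $P$ of dimension less than $n-1$. Otherwise, by
Carath\'eodory's theorem, $z$ would be in the span of $n-1$ of the $x_i$. Hence $P$ has a unique supporting
hyperplane at this point, which we write as $\{x:\langle x,\theta(P)\rangle=1\}$. In particular
$\|z\|_P=\langle z,\theta(P)\rangle$.

Let $P_j$ be the polytope obtained from $K_{N+1}$ by omitting the points $\pm x_j$. By Carath\'eodory's
theorem again, $z/\|z\|_{K_{N+1}}$ is a convex combination of at most $n$ vertices of $K_{N+1}$. If $\pm x_j$
are not among them, this point is also on the boundary of $P_j$. By uniqueness
$\theta(P_j)=\theta(K_{N+1})$, and so $|\langle x_j,\theta(P_j)\rangle|\ls1$. Thus at most $n$ of the $N+1$
events $\{|\langle x_j,\theta(P_j)\rangle|>1\}$ occur, and by symmetry each of them has probability at most
$n/(N+1)$.

Take $j=N+1$, and put $\theta=\theta(K_N)$ and $\delta=\mu(\{x:|\langle x,\theta\rangle|>1\})$. We have shown
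that $\E\,\delta\ls e^{-\beta}$. By Markov's inequality, $\delta\ls e^{-\beta/2}$ with probability at least
$1-e^{-\beta/2}\gr1/5$. On this event, Lemma~\ref{lem:tail} gives, with $p=2d\ls4\beta$,
$$h_{Z_p(\mu)}(\theta)^p\ls1+\int_1^\infty pt^{p-1}e^{-\beta t/4}\,dt\ls1+(4p/\beta)^p\ls17^p.$$
It follows that $\|z\|_{K_N}=\langle z,\theta\rangle\ls h_{Z_p(\mu)}(\theta)\ls17$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Since $n\ls(\log N)^2$, we have
$$\beta=\log(N/n)\gr\log N-2\log\log N\gr\max\left\{\tfrac12,\tfrac14\log N\right\}.$$
Also $d=\lceil\beta\rceil\ls n$. Let $Z=Z_{2d}(\mu)$ and $\tau=|Z\cap17K_N|/|Z|$. By Fubini's theorem and
Lemma~\ref{lem:point}, $\E\,\tau\gr1/5$. Since $0\ls\tau\ls1$, we have
$17|K_N|^{1/n}\gr\tau^{1/n}|Z|^{1/n}\gr\tau|Z|^{1/n}$. Now \eqref{eq:aleks} and Lemma~\ref{lem:volume} give
$$\E\,Q_k(K_N)\gr\frac{\E\,|K_N|^{1/n}}{\omega_n^{1/n}}\gr\frac{|Z|^{1/n}}{85\,\omega_n^{1/n}}
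\gr c_1L_\mu^{-1}\sqrt d\gr c_2L_\mu^{-1}\sqrt{\log N}.\qedhere$$
\end{proof}

\section{Remarks on the sharpness of the estimates}

\begin{remark}\label{rem:sharp}
Let $\mu$ be the product of $n$ symmetric exponential distributions of variance $1$. Fix a direction $\theta$
and condition on the coordinate of the $x_i$ at which $|\theta_j|$ is largest. Jensen's inequality gives
$\E\,h_{K_N}(\theta)\gr c\|\theta\|_\infty\log N$, and therefore
$$\E\,w(K_N)\gr c\log N\,\sqrt{(\log n)/n}.$$
For $N=\lfloor e^n\rfloor$ this has the order of the upper bound in \eqref{eq:main}. So the factor
$\sqrt{\log\log N}$ cannot be improved in an estimate that covers all $k$ and the whole range of $N$.
\end{remark}

\begin{remark}
By the theorem of Klartag and Lehec \cite{KL}, $L_\mu$ is bounded by an absolute constant. If one invokes this
result, the factor $L_\mu^{-1}$ may be dropped from \eqref{eq:main}, and the two sides then differ only by a
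factor of order $\sqrt{\log\log N}$.
\end{remark}

\footnotesize
\medskip

\noindent\textbf{MSC:} Primary 52A23; Secondary 52A22, 52A39, 60D05.

\end{document}
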